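# The random Grobman–Hartman theorem from one contraction estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Backes–Dragičević linearization theorem for random dynamical systems on Banach spaces with a central direction, including its Hölder version. For a suitable truncated metric on the space of all two-sided sequences, the Lyapunov–Perron operator is a global contraction. The identity minus this operator is therefore bi-Lipschitz, and it carries nonlinear orbits onto linear ones. Existence, invertibility, continuity and Hölder continuity of the conjugacy all follow from this estimate. The proof also gives the optimal smallness constant.

## 1. The theorems

Let $(X,|\cdot|)$ be a Banach space and $\sigma$ an invertible measure-preserving transformation of a probability space $(\Omega,\mathcal F,\mathbb P)$. A measurable $R:\Omega\to(0,\infty)$ is *tempered* if $\frac1n\log R(\sigma^n\omega)\to0$ almost surely as $n\to\pm\infty$.

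A map $\Omega\to X$ is *measurable* if it is a pointwise limit of measurable finitely valued maps. For separable $X$ this is Borel measurability. A family of maps $\phi_\omega:X\to X$ is *measurable* if $\omega\mapsto\phi_\omega(x)$ is measurable for each $x$.

The following are the hypotheses of [BD], required for almost every $\omega$.

**(A)** The bounded operators $A(\omega)$ and the projections $\Pi^i(\omega)$, $i=s,c,u$, are measurable families, with
$$\Pi^s+\Pi^c+\Pi^u=\mathrm{Id},\qquad A(\omega)\Pi^i(\omega)=\Pi^i(\sigma\omega)A(\omega).$$
Write $E^i=\operatorname{Im}\Pi^i$ and $E^{su}=\ker\Pi^c=E^s\oplus E^u$. For $i=c,u$, the map $A(\omega):E^i(\omega)\to E^i(\sigma\omega)$ is invertible. There are $\lambda>0$ and a tempered $K\ge1$ such that, for $n\ge0$,
$$\|\mathcal A(\omega,n)\Pi^s(\omega)\|\le K(\omega)e^{-\lambda n},\qquad \|\mathcal A(\omega,-n)\Pi^u(\omega)\|\le K(\omega)e^{-\lambda n}.$$
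Here $\mathcal A(\omega,n)=A(\sigma^{n-1}\omega)\cdots A(\omega)$, and $\mathcal A(\omega,-n)$ is the inverse of $\mathcal A(\sigma^{-n}\omega,n):E^u(\sigma^{-n}\omega)\to E^u(\omega)$.

**(B)** The families $f_\omega,g_\omega:X\to E^{su}(\sigma\omega)$ are measurable. Both maps are bounded by $D(\omega)$, where $D\ge1$ is tempered, and both are Lipschitz with constant $d(\omega)>0$.

**(C)** For $\phi\in\{f,g\}$ and $\eta\in E^c(\omega)$, the map $\xi\mapsto A(\omega)\xi+\phi_\omega(\xi+\eta)$ is invertible, that is, a homeomorphism, from $E^{su}(\omega)$ onto $E^{su}(\sigma\omega)$.

In [BD] the range in (B) is printed as $E^{su}(\omega)$, but (C) forces the range given here.

Put $F_\omega=A(\omega)+f_\omega$ and $G_\omega=A(\omega)+g_\omega$. Measurability of the conjugacy rests on measurability of the inverses:

**(M)** The families $F_\omega^{-1}$ and $\mathcal A(\omega,-1)\Pi^u(\omega)$ are measurable.

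We prove that (M) is automatic when $X$ is separable. The paper [BD] says only "invertible", but its proof uses both continuity and measurability of the inverses, when it asserts that its operator preserves a space of measurable families of continuous maps. We make this reading explicit. Section 5 shows that, on a general Banach space, the statement in [BD] is false if either property is omitted.

**Theorem 1** (cf. [BD, Theorem 1]). *Assume (A), (B), (C), and*
$$K(\sigma\omega)\,d(\omega)\le c<\tanh(\lambda/2).$$
*There are homeomorphisms $H_\omega:X\to X$ and a tempered $T$ such that, almost surely,*

1. $H_{\sigma\omega}\circ F_\omega=G_\omega\circ H_\omega$;
2. *$H_\omega(x)-x\in E^{su}(\omega)$ and $|H_\omega(x)-x|\le T(\omega)$ for all $x\in X$.*

*Any family of maps satisfying 1 and 2, with any tempered bound, equals $H_\omega$ almost surely. The family $H_\omega$ is measurable under (M), and in particular whenever $X$ is separable.*

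**Theorem 2** (cf. [BD, Theorem 2]). *Assume (A), and that $A(\omega)$ is invertible on $X$, so that $\mathcal A(\omega,n)$ is defined on $X$ for all $n\in\mathbb Z$. Suppose that*
$$\|\mathcal A(\omega,n)\|\le Z(\omega)e^{\rho|n|}\qquad(n\in\mathbb Z),$$
*with $\rho\ge\lambda$ and $Z\ge1$ tempered. Given $0<\alpha<\lambda/\rho$ and a tempered $D\ge1$, there is a tempered $d$ with the following property. Whenever (B) and (C) hold, Theorem 1 applies, and almost surely both $h=H_\omega-\mathrm{Id}$ and $h=H_\omega^{-1}-\mathrm{Id}$ satisfy*
$$|h(x)-h(x')|\le|x-x'|^\alpha\qquad(x,x'\in X).$$
*Thus $H_\omega^{\pm1}$ are $\alpha$-Hölder on every set of diameter $r$, with the nonrandom constant $1+r^{1-\alpha}$.*

## 2. Earlier proofs and what is new

The theorem of Grobman [G] and Hartman [H] was simplified and extended to Banach spaces by Palis [Pa] and Pugh [Pu]. Palmer [P] proved a nonautonomous version. A central variable was allowed by Shi and Xiong [SX] and by Backes, Dragičević and Palmer [BDP].

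The first random version is due to Wanner [W]. Barreira and Valls [BV] obtained Hölder conjugacies, and Zhao and Shen [ZS] gave a quick proof that avoids invariant manifolds. The generality of Section 1 is due to Backes and Dragičević [BD].

The simplest arguments I know follow Pugh's scheme:

1. Construct a semiconjugacy by a contraction on a space of continuous functions, after checking that the operator preserves that space.
2. Construct a second semiconjugacy in the opposite direction.
3. Use a uniqueness argument to show that both compositions are the identity.
4. For Hölder continuity, find a closed set of Hölder functions preserved by the operator. This requires estimating nested expressions $g(x+h(x))$.

This is the scheme of [BD], [BDP] and the recent paper of Tang [T]. Its first three steps are also used by Tang and Yu [TY]. Shadowing proofs [Z, BD2] work orbit by orbit, and then establish continuity separately. The suspension method [BDV] reduces a nonautonomous problem to the autonomous theorem.

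**The new proof** writes the conjugacy directly as a composition of homeomorphisms:
$$H_\omega=\pi_g\circ(I-S_g)^{-1}\circ(I-S_f)\circ\pi_f^{-1}.$$
Here $\pi_\phi$ evaluates an orbit at time zero, and $S_\phi$ is the Lyapunov–Perron operator. The new ingredient is the metric (4) below, built from the modulus of continuity $\min\{dt,2D\}$ of the perturbations. It is finite on all of $X^{\mathbb Z}$, it induces the product topology, and it makes $S_\phi$ a contraction.

The four steps are thereby replaced by the fact that the identity minus a contraction is bi-Lipschitz. There is no function space, second construction, separate continuity argument or invariant Hölder class. Invertibility does not depend on uniqueness, and the central coordinate needs no separate growth estimate.

The proof also improves the condition $c<e^{-\lambda/2}\tanh(\lambda/4)$ used in [BD] to $c<\tanh(\lambda/2)$, which is optimal. It does not use ergodicity.

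The Green operator, the Lyapunov norms and the interpolation between a Lipschitz bound and a supremum bound are classical. The relation $\mathbf z=\mathbf x-S_f\mathbf x$ between individual orbits appears, for example, in [BDP]. Using an inverse or implicit function theorem on sequences goes back to Irwin [I]. Obtaining injectivity from a Lipschitz estimate in an orbit metric is an idea of Robbin [R]; see [BK] for its use on inverse limits.

## 3. Proof of Theorem 1

Discard an invariant null set so that the hypotheses hold everywhere. On that set one may put $H_\omega=\mathrm{Id}$. We first record two routine facts.

**(a)** If $R$ is tempered and $\varepsilon>0$, then
$$R^{[\varepsilon]}(\omega):=\sum_{k\in\mathbb Z}e^{-\varepsilon|k|}R(\sigma^k\omega)$$
is finite and tempered. Indeed, for each $\beta\in(0,\varepsilon)$ there is a bound $R(\sigma^k\omega)\le Ce^{\beta|k|}$, and it gives $R(\sigma^n\omega)\le R^{[\varepsilon]}(\sigma^n\omega)\le C'e^{\beta|n|}$.

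**(b)** The maps $F_\omega$ and $G_\omega$ are homeomorphisms of $X$. Write $F(\xi+\eta)=F^\eta(\xi)+A\eta$, where $F^\eta$ is the map in (C). Then $F$ is a continuous bijection. If $F(\xi_j+\eta_j)\to F(\xi+\eta)$, then $\eta_j\to\eta$. Since $|F^\eta(\xi_j)-F^{\eta_j}(\xi_j)|\le d|\eta-\eta_j|$, we get $F^\eta(\xi_j)\to F^\eta(\xi)$, so $\xi_j\to\xi$. The same applies to $G$.

Now fix $\omega$. On random objects, a subscript $n$ means evaluation at $\sigma^n\omega$. Let $\phi$ stand for $f$ or $g$.

### Straightening the orbits

Define
$$\Gamma_{n,m}=\begin{cases}\mathcal A(\sigma^m\omega,n-m)\Pi^s_m,&n\ge m,\\ -\mathcal A(\sigma^m\omega,n-m)\Pi^u_m,&n<m.\end{cases}$$
By (A),
$$\|\Gamma_{n,m}\|\le K_me^{-\lambda|n-m|},\qquad \Gamma_{n+1,m}-A_n\Gamma_{n,m}=\begin{cases}\mathrm{Id}-\Pi^c_m,&m=n+1,\\0,&m\ne n+1.\end{cases}\tag{1}$$
For an arbitrary sequence $\mathbf x=(x_n)\in X^{\mathbb Z}$, put
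$$(S_\phi\mathbf x)_n=\sum_{m\in\mathbb Z}\Gamma_{n,m+1}\phi_m(x_m),\qquad \Phi_\phi=I-S_\phi.$$
By (1) and (a), the series converges absolutely, and
$$(S_\phi\mathbf x)_n\in E^{su}_n,\qquad |(S_\phi\mathbf x)_n|\le T_n/2,\tag{2}$$
where $T:=2\,\big(K\cdot(D\circ\sigma^{-1})\big)^{[\lambda]}$ is tempered.

If $\mathbf z=\Phi_\phi\mathbf x$, then (1) and $\phi_n(x_n)\in E^{su}_{n+1}$ give
$$z_{n+1}-A_nz_n=x_{n+1}-A_nx_n-\phi_n(x_n).$$
Let $\mathcal O_\phi$ be the set of sequences with $x_{n+1}=A_nx_n+\phi_n(x_n)$ for all $n$. Let $\mathcal O_0$ be the vector space of sequences with $z_{n+1}=A_nz_n$ for all $n$. We have shown that
$$\mathbf x\in\mathcal O_\phi\iff\Phi_\phi\mathbf x\in\mathcal O_0.\tag{3}$$

### The contraction estimate

Choose $\gamma\in(0,\lambda)$ such that
$$q:=c\kappa<1,\qquad\text{where }\ \kappa:=\sum_{k\in\mathbb Z}e^{\gamma|k|-\lambda|k-1|}.$$
This is possible because $\kappa$ decreases to $\coth(\lambda/2)$ as $\gamma\downarrow0$. On $X^{\mathbb Z}$ define
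$$\Delta(\mathbf x,\mathbf x')=\sum_{m\in\mathbb Z}e^{-\gamma|m|}K_{m+1}\min\{d_m|x_m-x_m'|,\,2D_m\}.\tag{4}$$
The terms are dominated by the summable sequence $2e^{-\gamma|m|}K_{m+1}D_m$. Hence $\Delta$ is a translation-invariant metric, and $\Delta$-convergence is coordinatewise convergence. A $\Delta$-Cauchy sequence is Cauchy in each coordinate, so $\Delta$ is complete.

Write also $\|\mathbf u\|_\gamma=\sum_ne^{-\gamma|n|}|u_n|\in[0,\infty]$.

**Lemma.** *The map $S_\phi$ is a $q$-contraction for $\Delta$, the map $\Phi_\phi$ is a bijection of $X^{\mathbb Z}$, and*
$$\|S_\phi\mathbf x-S_\phi\mathbf x'\|_\gamma\le\kappa\,\Delta(\mathbf x,\mathbf x'),\tag{5}$$
$$(1-q)\Delta(\mathbf x,\mathbf x')\le\Delta(\Phi_\phi\mathbf x,\Phi_\phi\mathbf x')\le(1+q)\Delta(\mathbf x,\mathbf x').\tag{6}$$

*Proof.* By (1) and (B), the left side of (5) is at most
$$\sum_m\Big(\sum_ne^{-\gamma|n|-\lambda|n-m-1|}\Big)K_{m+1}\min\{d_m|x_m-x'_m|,2D_m\}.$$
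Since $|n|\ge|m|-|n-m|$, the inner sum is at most $\kappa e^{-\gamma|m|}$. This proves (5).

As $K_{m+1}d_m\le c$, we have $\Delta(\mathbf u,\mathbf u')\le c\|\mathbf u-\mathbf u'\|_\gamma$. So (5) shows that $S_\phi$ is a $q$-contraction. For each $\mathbf z$, Banach's fixed point theorem gives exactly one solution of $\mathbf x=\mathbf z+S_\phi\mathbf x$. Thus $\Phi_\phi$ is bijective. Translation invariance and the triangle inequality give (6). ∎

### The conjugacy

By the Lemma and (3), $\Psi=\Phi_g^{-1}\Phi_f$ maps $\mathcal O_f$ homeomorphically onto $\mathcal O_g$. By (b), the evaluation $\pi_\phi:\mathcal O_\phi\to X$, $\mathbf x\mapsto x_0$, is a homeomorphism for the product topology. Hence
$$H_\omega:=\pi_g\circ\Psi\circ\pi_f^{-1}$$
is a homeomorphism of $X$. The relation $\mathbf y=\Psi\mathbf x$ is equivalent to
$$\mathbf y-\mathbf x=S_g\mathbf y-S_f\mathbf x.\tag{7}$$
Together with (2), this gives property 2.

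Replacing $\omega$ by $\sigma\omega$ only shifts the indices in the definition of $S_\phi$. So if $\mathbf x\in\mathcal O_f$ and $\mathbf y\in\mathcal O_g$ satisfy (7) at $\omega$, their shifts satisfy it at $\sigma\omega$. Thus $H_{\sigma\omega}(x_1)=y_1$, which is property 1.

### Uniqueness

Let $H'$ satisfy 1 and 2 with a tempered bound $T'$, again outside an invariant null set. For $\mathbf x\in\mathcal O_f$, put $y'_n=H'_{\sigma^n\omega}(x_n)$. Then $\mathbf y'\in\mathcal O_g$, so $\mathbf v=\Phi_g\mathbf y'-\Phi_f\mathbf x$ lies in $\mathcal O_0$. By (2), $v_n\in E_n^{su}$ and $|v_n|\le T_n'+T_n$. For every $k\ge1$,
$$v_n=\Pi_n^sv_n+\Pi_n^uv_n=\Gamma_{n,n-k}v_{n-k}-\Gamma_{n,n+k}v_{n+k}.$$
The right side tends to zero as $k\to\infty$, by (1) and temperedness. Thus $\mathbf v=0$, so $\mathbf y'=\Psi\mathbf x$ and $H'_\omega=H_\omega$.

### Measurability

Sums and pointwise limits of measurable maps are measurable. If $\psi_\omega$ is a measurable family of continuous maps and $u$ is measurable, then $\omega\mapsto\psi_\omega(u(\omega))$ is measurable. This is clear for finitely valued $u$, and it passes to limits.

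Assume (M) and fix $x_0\in X$. The families $\Gamma_{n,m}$ and the coordinates of $\mathbf x=\pi_f^{-1}(x_0)$ are then measurable in $\omega$. So are the coordinates of the iterates
$$\mathbf y^{0}=\mathbf x,\qquad \mathbf y^{j+1}=\Phi_f\mathbf x+S_g\mathbf y^{j}.$$
By the Lemma, $y_0^{j}\to H_\omega(x_0)$. Hence $H_\omega$ is a measurable family.

Finally, (M) holds if $X$ has a dense sequence $(a_k)$. Given $x$, let $u_j(\omega)$ be the first $a_k$ with $|F_\omega(a_k)-x|<1/j$. Then $u_j$ is measurable and $u_j(\omega)\to F_\omega^{-1}(x)$. Similarly, let $w_j(\omega)$ be the first $a_k$ with $|A(\omega)\Pi^u(\omega)a_k-\Pi^u(\sigma\omega)x|<1/j$. Then $w_j$ is measurable and $\Pi^u(\omega)w_j(\omega)\to\mathcal A(\sigma\omega,-1)\Pi^u(\sigma\omega)x$. ∎

## 4. Proof of Theorem 2

We already know that $\Psi$ is Lipschitz for $\Delta$. It remains to see that the map from a point to its orbit is Hölder.

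Choose $\varepsilon>0$ with $\gamma:=\alpha(\rho+2\varepsilon)+\varepsilon<\lambda$. Use this $\gamma$ in Section 3, with $c=1/(2\kappa)$. Then $q=1/2$ and $c<\tanh(\lambda/2)$.

Let $W=Z^{[\varepsilon]}$, so that $Z_n\le e^{\varepsilon|n-m|}W_m$ for all $n,m$. Put
$$d(\omega)=\frac{\delta}{W(\omega)\,\big(K(\sigma\omega)D(\omega)\big)^{1/\alpha}},$$
where the constant $\delta>0$ is so small that
$$\delta\le c,\qquad e^\varepsilon\delta\le e^{-\rho}-e^{-\rho-\varepsilon},\qquad 8\kappa\,\delta^\alpha\coth(\varepsilon/2)\le1.$$
Then $d$ is tempered and $K(\sigma\omega)d(\omega)\le c$, so Section 3 applies.

The norms $|v|_n=\sup_{k\in\mathbb Z}e^{-\rho|k|}|\mathcal A(\sigma^n\omega,k)v|$ satisfy
$$|v|\le|v|_n\le Z_n|v|,\qquad e^{-\rho}|v|_n\le|A_nv|_{n+1}\le e^\rho|v|_n.$$
Let $\mathbf x,\mathbf x'\in\mathcal O_f$ and $\mathbf u=\mathbf x-\mathbf x'$. Since $|u_{n+1}-A_nu_n|_{n+1}\le Z_{n+1}d_n|u_n|\le e^\varepsilon\delta|u_n|_n$, we have
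$$e^{-\rho-\varepsilon}|u_n|_n\le|u_{n+1}|_{n+1}\le e^{\rho+\varepsilon}|u_n|_n.$$
Consequently, for every $m\in\mathbb Z$,
$$|u_m|\le Z_0e^{(\rho+\varepsilon)|m|}|u_0|\le W_me^{(\rho+2\varepsilon)|m|}|u_0|.$$
Insert this in (4), using $\min\{t,2D_m\}\le2D_mt^\alpha$ and $K_{m+1}D_m(d_mW_m)^\alpha=\delta^\alpha$. We obtain
$$\Delta(\mathbf x,\mathbf x')\le2\delta^\alpha\sum_me^{-\varepsilon|m|}\,|u_0|^\alpha=2\delta^\alpha\coth(\varepsilon/2)\,|u_0|^\alpha\le\frac{|x_0-x_0'|^\alpha}{4\kappa}.$$

Let $\mathbf y=\Psi\mathbf x$ and $\mathbf y'=\Psi\mathbf x'$. By (6), $\Delta(\mathbf y,\mathbf y')\le3\Delta(\mathbf x,\mathbf x')$. For $h=H_\omega-\mathrm{Id}$, (7) and (5) now give
$$|h(x_0)-h(x_0')|\le\|S_g\mathbf y-S_g\mathbf y'\|_\gamma+\|S_f\mathbf x-S_f\mathbf x'\|_\gamma\le4\kappa\,\Delta(\mathbf x,\mathbf x')\le|x_0-x_0'|^\alpha.$$
Exchanging $f$ and $g$ replaces $H_\omega$ by $H_\omega^{-1}$, which gives the other estimate. ∎

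## 5. Sharpness of the hypotheses

The proofs above are complete and do not use this section.

**The constant $\tanh(\lambda/2)$ is optimal.** Let $\Omega$ be a point, $a=e^{-\lambda}$ and $c=\tanh(\lambda/2)=(1-a)/(1+a)$. Give $\mathbb R^2$ the norm $\max\{|s|,|t|,|s-t|\}$. Then $A=\operatorname{diag}(a,1/a)$ satisfies (A) with $K=1$. Take $g=0$ and
$$f(s,t)=c\,\chi(s-t)\,(1,1),\qquad\chi(r)=\max\{-1,\min\{r,1\}\}.$$
The map $f$ is bounded and $c$-Lipschitz.

The map $A^{-1}F$ preserves each line parallel to $(1/a,a)$. In the coordinate $r=s-t$ on such a line, it acts by $r\mapsto r+c(1/a-a)\chi(r)$. Hence $F$ is a homeomorphism. But $F$ fixes $\tau(1,-a)$ for all $|\tau|\le1/(1+a)$, whereas $A$ fixes only $0$. So they are not conjugate.

In the next two examples, $\sigma$ is an irrational rotation of $\Omega=(0,1]$ with Lebesgue measure, $K=D=1$, $\lambda=\log2$, and $c>0$ is arbitrarily small.

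**Bijectivity is not enough in (C).** Let $X=\ell^\infty$, $\Pi^s=\mathrm{Id}$ and $A(\omega)=\frac\omega2\mathrm{Id}$. Let $\theta_k:\mathbb R\to\mathbb R$ be the identity outside $(0,2)$ and affine on $[0,1]$ and $[1,2]$, with $\theta_k(1)=1/k$. Then $\Theta(x)=(\theta_k(x_k))_{k\ge1}$ is a bijection of $X$, and $\Theta-\mathrm{Id}$ is $1$-Lipschitz and bounded by $1$. Since $\Theta(e_k)\to0=\Theta(0)$, the inverse of $\Theta$ is discontinuous.

Take $g=0$ and $f_\omega=\mathbf 1_{\{\omega\le c\}}\frac\omega2(\Theta-\mathrm{Id})$. Every $F_\omega$ is bijective. For $\omega\le c$, however, $F_\omega=\frac\omega2\Theta$ is not a homeomorphism. It therefore cannot equal $H_{\sigma\omega}^{-1}A(\omega)H_\omega$ with homeomorphisms $H_\omega$, $H_{\sigma\omega}$.

**Condition (M) cannot be dropped for nonseparable $X$.** Let $J=\mathbb N\sqcup(\Omega\times\mathbb N)$ and $X=E^c\oplus E^s=\ell^2(J)\oplus\mathbb R$. Let the isometry $U_\omega$ move basis vectors one step along the chain
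$$\cdots\to(\omega,2)\to(\omega,1)\to1\to2\to\cdots$$
and fix all other basis vectors. Choose $V\subset\Omega$ that is not Lebesgue measurable, and set
$$A(\omega)(\xi,t)=(U_\omega\xi,t/2),\qquad f=0,\qquad g_\omega(\xi,t)=\big(0,\;c\,\mathbf 1_V(\omega)\sin\xi_{(\omega,1)}\big).$$
For fixed $(\xi,t)$, these are constant in $\omega$ outside a countable set, and hence measurable. Conditions (A), (B) and (C) hold.

The $F$-orbit of $(e_1,0)$ has $x_m=(e_{(\sigma^{-1}\omega,1)},0)$ for all $m\le-1$. So (7) gives
$$H_\omega(e_1,0)=\big(e_1,\;c\,\mathbf 1_V(\sigma^{-1}\omega)\sin1\big).$$
This is not measurable. By uniqueness, no measurable family satisfies 1 and 2.
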